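# Normalize, then sample: a short proof of the approximation scheme for Norm $k$-Clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbasi et al. (FOCS 2023) proved that $k$-clustering under any monotone norm has an efficient parameterized approximation scheme in metrics of bounded algorithmic scatter dimension. We give a short proof with the same running time. The basic sampling loop, which they present as a failed attempt, works once the distance vector is rescaled to a fixed norm. It then needs no preprocessing and no restriction on the sampled points. We also give direct proofs for their four classes of metrics. In Euclidean space, the exponent of the running time improves from $\widetilde O(k/\varepsilon^5)$ to $\widetilde O(k/\varepsilon)$.

## 1. Introduction

### The problem and the theorems

A *clustering space* $M=(P,F,\delta)$ consists of a set $P$ of $n$ points, a possibly infinite set $F$ of centers, and a metric $\delta$ on $P\cup F$. Its representation size is $|M|$. Let $f$ be a norm on $\mathbb R^P$ that is *monotone*: $0\le u\le v$ implies $f(u)\le f(v)$. It need not be symmetric.

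*Norm $k$-Clustering* asks for a set $X\subseteq F$ of at most $k$ centers minimizing
$$\operatorname{cost}(X)=f(\delta(P,X)),\qquad \text{where } \delta(P,X)=(\delta(p,X))_{p\in P}.$$
Write $\mathrm{OPT}$ for the infimum cost and $T(f)$ for the time needed to evaluate $f$. An *efficient parameterized approximation scheme* (EPAS) computes a $(1+\varepsilon)$-approximation in polynomial time multiplied by a function of $k$ and $\varepsilon$.

The following definitions are from [1]. A *request* is a pair $(p,r)\in P\times\mathbb R_{>0}$, and a center $x$ *satisfies* it if $\delta(p,x)\le r$. A *ball-intersection algorithm* $\mathcal C$ is a deterministic algorithm that takes $M$, a finite set $Q$ of requests, and $\alpha>0$. In time $\operatorname{poly}(|M|,1/\alpha)$, it either fails or returns a center $x$ with $\delta(p,x)\le(1+\alpha)r$ for all $(p,r)\in Q$. It may fail only if no center satisfies all of $Q$.

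A *$(\mathcal C,\eta)$-scattering* is a sequence of triples $(x_j,p_j,r_j)$ such that

- $\delta(p_j,x_j)>(1+\eta)r_j$ for all $j$, and
- $x_j=\mathcal C(M,\{(p_1,r_1),\dots,(p_{j-1},r_{j-1})\},\eta/2)$ for all $j\ge2$.

A class of spaces has *algorithmic $\eta$-scatter dimension* at most $\lambda(\eta)$ if, for some $\mathcal C$, every such sequence has at most $\lambda(\eta)$ triples of any one radius. We take $\lambda\ge1$.

We prove both the main theorem of [1] and its headline consequence.

**Theorem 1** ([1, Theorem 1.8]). *Suppose a class of spaces has algorithmic scatter dimension at most $\lambda(\cdot)$. There is a randomized algorithm that, given a Norm $k$-Clustering instance in this class and $\varepsilon\in(0,1)$, finds a $(1+\varepsilon)$-approximation with high probability in time*
$$\exp\!\Big(O\Big(\frac{k\,\lambda(\varepsilon/10)}{\varepsilon}\log^2\frac{2k}{\varepsilon}\Big)\Big)\cdot\operatorname{poly}(|M|)\cdot T(f).$$

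**Theorem 2** ([1, Theorem 1.1], with a better Euclidean bound). *For efficiently computable $f$, Norm $k$-Clustering has a randomized EPAS in metrics of bounded doubling dimension, bounded-treewidth metrics, planar metrics, and continuous Euclidean spaces ($F=\mathbb R^d$) of any dimension. In the Euclidean case the running time is*
$$\exp\!\Big(O\Big(\frac k\varepsilon\log^2\frac{2k}\varepsilon\Big)\Big)\cdot\operatorname{poly}(|M|)\cdot T(f).$$

### Previous work

To my knowledge, the proof in [1] is the only previous proof of Theorem 1. Gadekar and Inamdar [9] adapt its machinery to hybrid clustering. Bhore, Gadekar and Inamdar [3] use coresets to handle constrained $(k,z)$-clustering, but their objectives do not include general norms.

The algorithm of [1] extends one of Bădoiu, Har-Peled and Indyk [2]. It repeatedly samples a point $p$, guesses its cluster, and requests a center slightly closer to $p$. Scatter dimension bounds the number of requests of each radius, so the difficulty is to bound the *range* of the radii. The proof in [1] does this in five steps:

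1. Compute an upper bound on each point's optimal distance from dense balls (Lemma 5.4).
2. Seed the solution greedily and maintain these bounds as an invariant (Lemma 5.5).
3. Sample only points whose current distance is comparable to their upper bound.
4. Show, by a weighted-median argument in each heavy cluster, that enough useful points survive this restriction (Lemma 5.10).
5. Compare pairs of requests to bound the ratio of their radii (Lemma 5.6).

For Theorem 2, the proof in [1] also uses the Kumar–Yıldırım weighted 1-center algorithm, a recursive "spider" argument for treewidth, and the planar embedding theorem of Fox-Epstein, Klein and Schild. Its Euclidean exponent is $\widetilde O(k/\varepsilon^5)$.

Later, metric versions of sparsity theory gave scatter-dimension bounds for all $K_h$-minor-free graphs. Bourneuf and Pilipczuk [4] obtained $2^{(h/\eta)^{O(h)}}$, and Filtser et al. [8] obtained $2^{2^{O(h/\eta)}}$. Both papers rely on Theorem 1 for their approximation schemes.

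### What is new

**A proof of Theorem 1 that replaces all five steps by one short lemma.** Where [1] requests the radius $\delta(p,X)/(1+\varepsilon/3)$, we request
$$\delta(p,X)\cdot\frac{B}{\operatorname{cost}(X)},$$
where $B$ is slightly larger than $\mathrm{OPT}$. Lemma 4 shows that, for *every* current solution $X$, this radius has a good chance of being both valid and inside a fixed window. There is therefore no invariant on $X$ to establish or maintain. The windows are related to the dense balls of [1], but they are never computed.

**No subgradient computation.** A rejection sampler that only evaluates $f$ replaces the ellipsoid method.

**A simpler and faster Euclidean algorithm.** Each update is a projection onto one ball. The exponent $\widetilde O(k/\varepsilon)$ was known for $k$-means [7], and we obtain it for all monotone norms. Under the hypothesis XXH of [5], it cannot be improved to $(k/\varepsilon)^{1-\beta}$ for any $\beta>0$, even for $k$-means.

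**One direct argument for planar and bounded-treewidth graphs.** It covers all minor-free classes and recovers the planar bound $\exp\exp(\operatorname{poly}(1/\eta))$ of [1]. Its bound is weaker than those of [4, 8], and its dependence on $\eta$ is weaker than the separate treewidth bound in [1]. Theorem 2 needs only a finite bound.

Beyond basic calculus, Theorem 1 uses no outside result. Theorem 2 also uses Ramsey's theorem.

**Conventions.** As in [1], we treat arithmetic as exact and can find a center $c(p)$ closest to a given point $p$ (see the proof of Lemma 5.5 there). We use $c(p)$ only to guess $\mathrm{OPT}$, and $\delta(p,c(p))\le2\delta(p,F)$ suffices. Throughout,
$$\eta=\varepsilon/10<1/10.$$

## 2. Proof of Theorem 1

### 2.1 Sampling a coordinate

Given a vector $y$, we want to find a coordinate where it exceeds an unknown vector $z$ of smaller norm.

**Lemma 3.** *Given a nonzero $y\ge0$, one can sample $p\in P$ with $y(p)>0$, using $O(n)$ evaluations of $f$ in expectation, so that for every $z\ge0$,*
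$$\Pr[y(p)\le z(p)]\le\frac{f(z)}{(1-\eta)f(y)}.$$

If a subgradient $w\ge0$ of $f$ at $y$ is available, the lemma is immediate. Choose $p$ with probability $w(p)y(p)/f(y)$, as in [1], and use $\langle w,z\rangle\le f(z)$. To work with values of $f$ alone, we average over a small box, an idea also used in [10].

*Proof.* Let $\varphi(u)=f\big((u_p\,y(p))_{p\in P}\big)/f(y)$. This is a monotone seminorm with $\varphi(\mathbf 1)=1$. Draw $p\in P$ and $u\in[1-\eta,1]^P$ uniformly, and accept $p$ with probability
$$a_p(u)=\frac{\varphi(u\text{ with }u_p:=1)-\varphi(u\text{ with }u_p:=1-\eta)}{\eta}.$$
Repeat until a point is accepted. Monotonicity and the triangle inequality give $0\le a_p(u)\le1$. Also, $a_p(u)=0$ if $y(p)=0$.

The function $\varphi$ is Lipschitz, hence differentiable almost everywhere. Integrating along coordinate $p$ gives
$$g_p:=\mathbb E_u\,a_p(u)=\mathbb E_u\,\partial_p\varphi(u).$$
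Wherever the gradient exists in the box, monotonicity, homogeneity and the triangle inequality give, respectively,
$$\nabla\varphi(u)\ge0,\qquad\langle\nabla\varphi(u),u\rangle=\varphi(u),\qquad\langle\nabla\varphi(u),v\rangle\le\varphi(v)\ \text{ for all }v.$$
Hence, with $S=\{p:y(p)\le z(p)\}$,
$$\sum_{p\in P}g_p\ge\mathbb E\,\varphi(u)\ge1-\eta,\qquad \sum_{p\in S}g_p\le\varphi(\mathbf 1_S)\le\frac{f(z)}{f(y)}.$$
Each trial accepts with probability at least $(1-\eta)/n$, and the output distribution is proportional to $g$. ∎

### 2.2 The algorithm

Let $\mathcal C$ attain the bound $\lambda(\eta)$. The algorithm takes a budget $B>0$, which is chosen in Section 2.5.

> **Run$(B)$.** Start with arbitrary centers $X=(x_1,\dots,x_k)$ and empty sets $Q_1,\dots,Q_k$.
>
> While $\operatorname{cost}(X)>(1+\eta)^2B$:
>
> 1. Let $s=\operatorname{cost}(X)/B$ and $y=\delta(P,X)/s$, so that $f(y)=B$.
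> 2. Sample $p$ from $y$ by Lemma 3. Independently, choose $i\in[k]$ uniformly.
> 3. Let $r$ be $y(p)$ rounded up to an integer power of $1+\eta$.
> 4. Add $(p,r)$ to $Q_i$ and set $x_i\leftarrow\mathcal C(M,Q_i,\eta/2)$. Abort if $\mathcal C$ fails.
>
> Return $X$.

Since $s>(1+\eta)^2$ and $r<(1+\eta)y(p)$, just before every update we have
$$\delta(p,x_i)\ge\delta(p,X)=s\,y(p)>(1+\eta)r.\tag{1}$$

### 2.3 The key lemma

In this subsection and the next, assume that some solution $O=(o_1,\dots,o_k)$ has $\operatorname{cost}(O)\le(1-3\eta)B$, and fix it.

**Lemma 4.** *There are numbers $\tau_1,\dots,\tau_k>0$, fixed before the run, with the following property. In any iteration, whatever the current $X$ is, with probability at least $\eta/k$,*
$$\delta(p,o_i)\le y(p)\qquad\text{and}\qquad\tau_i\le y(p)\le k\tau_i/\eta^2.\tag{2}$$

*Proof.* For each $i$, define a vector $h_i$ by
$$h_i(q)=\max\{0,\ \tau_i-\delta(q,o_i)\}\qquad(q\in P),$$
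choosing $\tau_i>0$ so that $f(h_i)=\eta B/k$. This is possible because $f(h_i)$ is continuous in $\tau_i$, vanishes at $\tau_i=0$, and is unbounded.

The vector $z=\delta(P,O)+h_1+\dots+h_k$ has $f(z)\le(1-2\eta)B$. By Lemma 3, we have $y(p)>z(p)$ with probability at least $1-\frac{1-2\eta}{1-\eta}\ge\eta$. Given $p$, with probability at least $1/k$ the center $o_i$ is nearest to $p$ in $O$. When both events occur,
$$y(p)>\delta(p,o_i)+h_i(p)=\max\{\delta(p,o_i),\tau_i\}.$$

It remains to deduce the upper bound on $y(p)$. The vectors $y$ and $(k/\eta)h_i$ both have norm $B$, so there is a point $q$ with
$$h_i(q)>0\qquad\text{and}\qquad y(q)\le(k/\eta)\,h_i(q).$$
Otherwise we would have $y\ge\gamma(k/\eta)h_i$ for some $\gamma>1$, and thus $f(y)>B$.

Now divide the triangle inequality $\delta(p,X)\le\delta(p,o_i)+\delta(o_i,q)+\delta(q,X)$ by $s$. Since $1/s\le(1+\eta)^{-2}\le1-\eta$,
$$y(p)\le(1-\eta)y(p)+\delta(o_i,q)+\frac k\eta\big(\tau_i-\delta(o_i,q)\big)\le(1-\eta)y(p)+\frac{k\tau_i}\eta.$$
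Hence $y(p)\le k\tau_i/\eta^2$. ∎

### 2.4 Counting iterations

Call an iteration *good* if (2) holds. In a good iteration,
$$\delta(p,o_i)\le r\qquad\text{and}\qquad\tau_i\le r\le2k\tau_i/\eta^2.\tag{3}$$

Suppose all iterations so far are good. Then $o_i$ satisfies every request in $Q_i$, so the run has not aborted. By (1), the triples $(x_i,p,r)$ recorded just before the updates of a fixed index $i$ form a $(\mathcal C,\eta)$-scattering. Each radius therefore occurs among them at most $\lambda(\eta)$ times. By (3), at most $1+\log_{1+\eta}(2k/\eta^2)$ different radii occur among them. So no run begins with more than
$$N=\Big\lceil k\,\lambda(\eta)\big(1+\log_{1+\eta}(2k/\eta^2)\big)\Big\rceil=O\Big(\frac{k\lambda(\eta)}{\eta}\log\frac k\eta\Big)$$
good iterations.

By Lemma 4, with probability at least $(\eta/k)^{N+1}$, each of the first $N+1$ iterations that takes place is good. In that event, Run$(B)$ returns within $N$ iterations, and its output costs at most $(1+\eta)^2B$.

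### 2.5 Choosing the budget

This step is standard, and [1] omits its details. We need a short list containing a value $B$ with
$$\mathrm{OPT}<(1-3\eta)B\le(1+\eta)\mathrm{OPT}.\tag{4}$$

In any solution, replace each center $o$ by $c(q)$, where $q\in P$ is nearest to $o$. For every $p\in P$,
$$\delta(p,c(q))\le\delta(p,o)+\delta(o,q)+2\delta(q,o)\le4\delta(p,o).$$
Thus the best solution $Y\subseteq\{c(q):q\in P\}$ costs at most $4\,\mathrm{OPT}$. In particular, $\mathrm{OPT}=0$ only in the trivial case where $P\subseteq F$ and $n\le k$. Assume $\mathrm{OPT}>0$.

Let $e_p$ be the unit vector of coordinate $p$, and let $v=\max_p f(e_p)\delta(p,Y)$. Then $v\le\operatorname{cost}(Y)\le nv$, so $\mathrm{OPT}\in[v/4,nv]$. Moreover, $v$ is one of the at most $n^2$ positive numbers of the form $f(e_p)\delta(p,c(q))$. For each such number $v'$, list all powers of $1+\eta$ in $[v'/4,2nv']$. The list has $O(n^2\log(2n)/\eta)$ entries, and one of them satisfies (4).

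For each listed $B$, perform $n\lceil(k/\eta)^{N+1}\rceil$ independent runs, allowing $N$ iterations in each. Output the cheapest solution returned. For the budget in (4), the solution $O$ of Section 2.3 exists. So, with probability at least $1-e^{-n}$, the output costs at most
$$\frac{(1+\eta)^3}{1-3\eta}\,\mathrm{OPT}\le(1+10\eta)\,\mathrm{OPT}=(1+\varepsilon)\,\mathrm{OPT}.$$
Here we used $(1+\eta)^3\le1+4\eta\le(1-3\eta)(1+10\eta)$ for $\eta\le1/10$.

The expected running time is $(k/\eta)^{O(N)}\operatorname{poly}(|M|)\,T(f)$, which is the claimed bound. The usual truncation and repetition make it a worst-case bound. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

### 3.1 Euclidean space

Let $F=\mathbb R^d$. Replace step 4 by the projection of $x_i$ onto the requested ball:
$$x_i\leftarrow p+r\,\frac{x_i-p}{\|x_i-p\|}.$$
This update is familiar from enclosing-ball algorithms; see Panigrahy [11]. Inequality (1) and Lemma 4 hold for arbitrary $X$, so only the bound $N$ has to be redone.

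Consider a good iteration that moves $x_i$ from $x$ to $x'$. Put $D=\|x-p\|$ and $\theta=r/D$. Then $x'=\theta x+(1-\theta)p$, and $\theta<1/(1+\eta)$ by (1). Since $\|p-o_i\|^2\le r^2\le\theta D^2$,
$$\|x'-o_i\|^2=\theta\|x-o_i\|^2+(1-\theta)\big(\|p-o_i\|^2-\theta D^2\big)\le\frac{\|x-o_i\|^2}{1+\eta}.$$

Suppose all iterations so far are good. By (1) and (3):

- after the first update of $x_i$, we have $\|x_i-o_i\|\le2r\le4k\tau_i/\eta^2$;
- before every update of $x_i$, we have $\|x_i-o_i\|\ge D-r>\eta r\ge\eta\tau_i$.

Hence $x_i$ is updated at most $2+2\log_{1+\eta}(4k/\eta^3)$ times. We may therefore take $N=O((k/\eta)\log(k/\eta))$ in Sections 2.4 and 2.5, which gives the stated running time.

### 3.2 Finite spaces and doubling metrics

In the remaining cases the space is finite and explicitly given, as in [1]. Let $\mathcal C$ search $F$ for a center that satisfies all requests exactly. Take the triples of one radius in a scattering, and rescale the metric so that this radius is $1$. They give pairs $(x_1,p_1),\dots,(x_\ell,p_\ell)$ with
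$$\delta(p_a,x_b)\le1\ \text{ for }a<b,\qquad\delta(p_a,x_a)>1+\eta\ \text{ for all }a.\tag{5}$$
By Theorem 1, it suffices to bound $\ell$.

For doubling metrics we repeat the argument of [1]. The centers $x_2,\dots,x_\ell$ lie in the unit ball around $p_1$. For $a<b$,
$$\delta(x_a,x_b)\ge\delta(x_a,p_a)-\delta(p_a,x_b)>\eta.$$
In doubling dimension $d$, every ball is covered by $2^d$ balls of half its radius. So a unit ball is covered by at most $(4/\eta)^d$ balls of radius $\eta/2$. Each contains at most one of the centers, and thus $\ell\le1+(4/\eta)^d$.

### 3.3 Planar and bounded-treewidth graphs

Planar graphs have no $K_5$ minor, and graphs of treewidth $w$ have no $K_{w+2}$ minor. The next lemma therefore completes the proof of Theorem 2.

**Lemma 5.** *If (5) holds in the shortest-path metric of an edge-weighted graph with no $K_h$ minor, where $h\ge2$, then $\ell\le\exp\exp(\operatorname{poly}(h/\eta))$.*

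We use Ramsey's theorem for triples with the Erdős–Rado bound [6]. For $q\ge2$ and $K\ge3$ there is $R\le2^{2^{O(qK\log q)}}$ such that every $q$-coloring of the triples of an $R$-element set has a $K$-element subset whose triples all have the same color.

*Proof.* Let $m=\lceil4/\eta\rceil$. For $a<b$, fix a shortest path $\pi_{ab}$ from $p_a$ to $x_b$. Split its vertices into possibly empty *pieces*
$$\pi_{ab}^t=\{v\in\pi_{ab}:\lfloor m\,\delta(p_a,v)\rfloor=t\},\qquad t=0,\dots,m.$$
Call two pieces *close* if some vertex of one is within distance $1/m$ of some vertex of the other. Each piece has diameter at most $1/m$, so two pieces that meet a common piece are close.

**Claim.** *Let $a<b<c$. If $\pi_{bc}^t$ is close to $\pi_{ac}^t$, and $\pi_{ac}^s$ is close to $\pi_{ab}^s$, then $s<t$.*

Suppose instead that $t\le s$. Start at $p_b$ and follow $\pi_{bc}$ to its piece $t$. Cross to $\pi_{ac}$ and follow it to its piece $s$. Then cross to $\pi_{ab}$ and follow it to $x_b$. This gives
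$$\delta(p_b,x_b)\le\frac{t+1}m+\frac1m+\frac{s-t+1}m+\frac1m+\Big(1-\frac sm\Big)=1+\frac4m\le1+\eta,$$
contradicting (5). The claim follows.

**Cutting the paths.** Color each triple $a<b<c$ by the largest $s$ such that $\pi_{ab}^s$ and $\pi_{ac}^s$ are close. Such an $s$ exists, because for $s=0$ both pieces contain $p_a$.

Put $K=2h^4(m+1)^2$. If $\ell$ exceeds the bound in the lemma, Ramsey's theorem gives $2K$ indices whose triples all have the same color $\sigma$. Let $I$ be the first $K$ of these indices and $J$ the last $K$. The coloring and the claim give, respectively:

- for $a\in I$, distinct $b,b'\in J$, and $s>\sigma$, the pieces $\pi_{ab}^s$ and $\pi_{ab'}^s$ are not close;
- for $b\in J$, distinct $a,a'\in I$, and $t\le\sigma$, the pieces $\pi_{ab}^t$ and $\pi_{a'b}^t$ are not close.

Call the union of pieces $0,\dots,\sigma$ of a path its *head*, and the rest its *tail*. Let $\pi$ be any of our paths. For fixed $a\in I$ and $s>\sigma$, each piece of $\pi$ meets $\pi_{ab}^s$ for at most one $b\in J$. So, for fixed $a\in I$, the path $\pi$ meets the tail of $\pi_{ab}$ for at most $(m+1)^2$ values of $b\in J$. Likewise, for fixed $b\in J$, it meets the head of $\pi_{ab}$ for at most $(m+1)^2$ values of $a\in I$.

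**Finding the minor.** Choose $a_1,\dots,a_h\in I$ and $b_1,\dots,b_h\in J$ independently and uniformly, and write $\Pi_{ij}=\pi_{a_ib_j}$. For indices $i,j,i',j'\in[h]$, consider these bad events:

- the head of $\Pi_{ij}$ meets $\Pi_{i'j'}$, where $i'\ne i$;
- the tail of $\Pi_{ij}$ meets $\Pi_{i'j'}$, where $j'\ne j$.

Each has probability at most $(m+1)^2/K=1/(2h^4)$. To see this, condition on all choices except $a_i$ in the first case, and on all except $b_j$ in the second. There are fewer than $2h^4$ bad events, so some choice avoids them all. Fix such a choice.

Let $U_i$ be the union of the heads of $\Pi_{i1},\dots,\Pi_{ih}$. Let $V_j$ be the union of the tails of $\Pi_{1j},\dots,\Pi_{hj}$.

Each head in $U_i$ contains $p_{a_i}$, so $U_i$ is connected. The endpoint $x_{b_j}$ of $\Pi_{ij}$ also lies on $\Pi_{i'j}$ for $i'\ne i$, so it is in the tail of $\Pi_{ij}$. Hence $V_j$ is connected, and an edge of $\Pi_{ij}$ joins $U_i$ to $V_j$.

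Since no bad event occurs, the sets $U_i$ are pairwise disjoint, and so are the sets $V_j$. If the head of $\Pi_{ij}$ met the tail of $\Pi_{i'j'}$, then $i=i'$ and $j=j'$, which is impossible. So all $2h$ sets are pairwise disjoint.

The sets $U_i\cup V_i$, for $i\in[h]$, are therefore disjoint, connected and pairwise adjacent. They form a $K_h$ minor, a contradiction. ∎
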